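\documentclass{article}

\usepackage{amsmath,amssymb,mathtools,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\An}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Symmetry for elliptic equations with superlinear absorption\\ and an arbitrary radial coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every positive solution of $\Delta u=K(|x|)u^q$ in $\R^n$ or in $\R^n\setminus\{0\}$ is radial, for all $n\ge2$, $q>1$ and continuous $K\ge0$. No decay or monotonicity is required of $K$, and no behaviour at infinity is required of $u$. In particular, a conformal metric on $\R^n$, $n\ge3$, with radial nonpositive scalar curvature is rotationally symmetric.
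For $\Delta u=K(|x|)g(u)$, with $g(t)/t$ positive and nondecreasing, we find the exact condition: the positive entire solutions are radial for every $K$ if and only if $\liminf_{t\to\infty}g(\lambda t)/g(t)>\lambda$ for all $\lambda>1$.
Under this condition, if $K$ is only comparable to a radial function, the positive entire solutions are totally ordered. If $K$ is asymptotic to a radial function at infinity or at an isolated singularity, so are the unbounded solutions. The main tool is a Harnack inequality on spheres whose constant does not depend on the radial profile of $K$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and outline of results}

This paper deals with the positive solutions of
\begin{equation}\tag{P}\label{eq:P}
\Delta u=f(x,u)\qquad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a rotation invariant domain and $f\ge0$ is superlinear in $u$. The model is
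\begin{equation}\tag{P$_q$}\label{eq:Pq}
\Delta u=K(x)u^q\qquad\text{in }\R^n,\qquad K\ge0,\quad q>1 .
\end{equation}
For $n\ge3$ and $q=\frac{n+2}{n-2}$, it says that the metric $u^{4/(n-2)}|dx|^2$ has scalar curvature $-\frac{4(n-1)}{n-2}K$. Its study in the whole space goes back to Ni \cite{Ni}. We address the following problem:
\begin{quote}
\emph{If $K$ is radial, is every positive entire solution radial?}
\end{quote}
For bounded solutions this follows from the maximum principle. For unbounded ones the nonlinearity must play a role, since $e^{x_1}$ solves $\Delta u=u$.

Positive answers are known for several classes of coefficients. Cheng and Ni \cite{CN} classified the positive solutions of \eqref{eq:Pq} when $K$ is comparable to $|x|^{-l}$, $l>2$, at infinity. Taliaferro \cite{T96} proved the symmetry of solutions tending to infinity, under structural conditions that restrict the dependence of $f$ on $|x|$; see \cite{KM} for equations with convection. Dupaigne, Ghergu, Goubet and Warnault \cite{DGGW} obtained uniqueness and symmetry results for general nonlinearities, for coefficients with power behaviour at infinity or with a sign condition on $(r^{2n-2}K)'$. The companion question, whether almost radial equations have almost radial solutions, was raised and studied in \cite{T95}. The situation at an isolated singularity is similar. The classification of V\'eron \cite{V} has been extended to regularly varying coefficients, see \cite{CD,C,CC}.

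To our knowledge, the problem has remained open for general radial $K$, even for \eqref{eq:Pq}. We solve it with no condition on $K$ other than continuity and sign, and we determine the nonlinearities for which such a result is true.

\paragraph{The difficulty with general coefficients.}
A solution of \eqref{eq:Pq} solves the Schr\"odinger equation with potential $Ku^{q-1}$. For power-like $K$, the Keller--Osserman estimate bounds this potential by $C|x|^{-2}$, so the classical Harnack inequality applies in each dyadic annulus. No such bound holds in general. Indeed, any smooth positive radial subharmonic function $U$ is a solution for $K=U^{-q}\Delta U$. The choice $U=e^{|x|^2}$ gives a potential of order $|x|^2$. Other choices give potentials that vanish on some shells and are arbitrarily large on others.

We replace the bound on the potential by a comparison with the function $M(r)=\max_{|x|=r}u$. Where $u$ is much smaller than $M$, superlinearity makes its potential a small fraction of $\Delta M/M$. We show that this fact is enough, however irregular the measure $\Delta M$ may be.

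\begin{definition}
A solution of \eqref{eq:P} is a positive continuous function that satisfies the equation in the sense of distributions. It is entire if $\Omega=\R^n$.
\end{definition}

\subsection{Outline of results}

\paragraph{Propagation of positivity.}
Section \ref{sec:spread} contains a statement of linear potential theory, Proposition \ref{prop:spread}, on which all our positive results rest. We cut an annulus into layers determined by the tangent lines of $M$, and show that a lower bound on a spherical cap passes from each layer to the next, on a larger cap and with no loss. The argument is in the spirit of the growth lemmas of Landis \cite{L} and of the spreading recursions of Weinberger \cite{W}, although no result from these works is used.

\paragraph{A universal Harnack inequality.}
In Section \ref{sec:harnack} we prove Theorem \ref{thm:harnack}. For \eqref{eq:Pq} with radial $K$, it says that every solution in a neighbourhood of $\{R/2\le|x|\le2R\}$ satisfies
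\[
\max_{|x|=R}u\le C(n,q)\min_{|x|=R}u .
\]

\paragraph{Ordering and symmetry of entire solutions.}
Section \ref{sec:entire} contains the main result, Theorem \ref{thm:order}. If $f$ is comparable to a radial function, two entire solutions never cross. If $f$ is radial, all entire solutions are radial.

\paragraph{Almost radial equations and isolated singularities.}
In Section \ref{sec:ends} we give a positive answer to the question of \cite{T95} for arbitrary radial profiles, both at infinity and at the origin (Theorem \ref{thm:ends}). Symmetry in $\R^n\setminus\{0\}$ follows.

\paragraph{Complete characterization of the nonlinearities.}
Let $g(t)/t$ be positive and nondecreasing. In Section \ref{sec:sharp} we show that the entire solutions of $\Delta u=K(|x|)g(u)$ are radial for every $K\ge0$ if and only if
\begin{equation}\tag{G}\label{eq:G}
\liminf_{t\to\infty}\frac{g(\lambda t)}{g(t)}>\lambda\qquad\text{for every }\lambda>1 .
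\end{equation}

\paragraph{Comments.}
Some of the results quoted above admit nonlinearities that are not covered here. Our contribution is to remove all restrictions on the radial profile of the coefficient. By Theorem \ref{thm:sharp}, this cannot be done when \eqref{eq:G} fails.

\subsection{Basic hypotheses on $f$}

The function $f:\Omega\times(0,\infty)\to[0,\infty)$ is continuous and has the following properties.

(i) It is monotone in the sense that
\begin{equation}\tag{F1}\label{eq:F1}
t\mapsto f(x,t)/t\quad\text{is nondecreasing for each }x .
\end{equation}

(ii) It is strictly superlinear for large values: for each $\lambda>1$ there are $\mu_\lambda>\lambda$ and $t_\lambda\ge0$ such that
\begin{equation}\tag{F2}\label{eq:F2}
f(x,\lambda t)\ge\mu_\lambda f(x,t)\qquad\text{for } x\in\Omega,\ t>t_\lambda .
\end{equation}
We say that \eqref{eq:F2} holds \emph{globally} if all the $t_\lambda$ can be taken equal to $0$.

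(iii) It is comparable to a radial function: for some $A\ge1$,
\begin{equation}\tag{F3}\label{eq:F3}
f(x,t)\le A f(y,t)\qquad\text{whenever }|x|=|y|,\ t>0 .
\end{equation}
Thus $f$ is radial when $A=1$.

\subsection{Examples and notation}

Let $f=K(x)g(t)$, where $K\ge0$ is continuous and $k(|x|)\le K(x)\le Ak(|x|)$ for some function $k$. The hypotheses hold if $g(t)/t$ is continuous, positive and nondecreasing and \eqref{eq:G} is satisfied. This covers $e^t-1$, $\sinh t$ and $t^q$ with $q>1$. For $t^q$, \eqref{eq:F2} holds globally with $\mu_\lambda=\lambda^q$. On the other hand, \eqref{eq:G} fails for $t\log^\beta(1+t)$ for every $\beta>0$, although this function satisfies the Keller--Osserman condition when $\beta>2$.

We write $S_r=\{|x|=r\}$ and $\An(r_1,r_2)=\{r_1\le|x|\le r_2\}$. On the unit sphere $\Sph$, the closed geodesic cap of centre $\omega$ and radius $\rho$ is $D(\omega,\rho)$. It equals $\Sph$ if $\rho\ge\pi$. We put
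\[
M_u(r)=\max_{S_r}u,\qquad m_u(r)=\min_{S_r}u,\qquad s(r)=\int_1^r\rho^{1-n}\,d\rho ,
\]
and regard a radial function as a function of $x$, of $r$ or of $s$, as convenient. A radial function is harmonic if and only if it is affine in $s$, and subharmonic if and only if it is convex in $s$. If $u$ is continuous and subharmonic, so is $M_u$.

We use the maximum principle, Harnack's inequality and the pasting lemma for sub- and superharmonic functions \cite{AG}. We also use two standard facts on \eqref{eq:P}, which follow from the linear theory \cite{GT} and the monotonicity of $f$. In a ball, the Dirichlet problem with continuous data lying between a subsolution and a supersolution has a unique solution, which lies between them. Locally bounded families of solutions are relatively compact for locally uniform convergence.

\section{Propagation of positivity in an annulus}\label{sec:spread}

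In this section all functions are continuous on $\An(R,2R)$, and sub- or superharmonicity refers to interior points. Our goal is the following result.

\begin{proposition}\label{prop:spread}
For each $\alpha\in(0,1]$ there are $\kappa,\gamma\in(0,1)$, depending only on $n$ and $\alpha$, with the following property. Assume that
\begin{enumerate}[\rm i)]
\item $M$ is positive, radial and subharmonic;
\item $\psi$ is subharmonic, $0\le\psi\le M$, and $\max_{S_r}\psi\ge\alpha M(r)$ for all $r\in[R,2R]$;
\item $w\ge\psi$, and $w-\kappa M$ is superharmonic in the set $\{w<M\}$.
\end{enumerate}
Then $w\ge\gamma M$ on $S_r$ for some $r\in[R,2R]$.
\end{proposition}

The point is that $\kappa$ and $\gamma$ do not depend on $M$. By scaling we take $R=1$. We use the coordinates $(s,\omega)\in[0,b]\times\Sph$, where $b=s(2)<1$ and $\omega=x/|x|$. Note that $2^{1-n}\le ds/dr\le1$.

\subsection{A lower bound in thin shells}

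\begin{lemma}\label{lem:poisson}
Let $s',s,s''\in[0,b]$, with $s$ between $s'$ and $s''$. Put $d=|s-s'|$ and $h=|s''-s|$, and assume $0<d\le h$. Let $Z\ge0$ be continuous on the closed shell between the levels $s'$ and $s''$, and superharmonic in its interior. Then, for all $N\ge1$ and $\omega\in\Sph$,
\[
Z(s,\omega)\ge c(n,N)\,\frac dh\,h^{1-n}\int_{D(\omega,Nh)}Z(s'',\xi)\,d\xi .
\]
\end{lemma}

\begin{proof}
Let $P$ be the Poisson kernel of the shell. Since $Z$ dominates the Poisson integral of its boundary values, it suffices to prove that $P(x,y)\ge c\,d\,h^{-n}$ for $x=(s,\omega)$ and $y=(s'',\xi)$ with $\xi\in D(\omega,Nh)$.

For $\zeta\in\Sph$, let $B_\zeta$ be the ball that has as a diameter the radial segment crossing the shell in the direction $\zeta$, and let $z_\zeta$ be its centre. These balls lie in the shell and their common radius is comparable to $h$. The Green function of the shell dominates that of $B_\xi$, and both vanish at the common boundary point $y$. Comparing normal derivatives at $y$ gives $P(z_\xi,y)\ge ch^{1-n}$.

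The function $P(\cdot,y)$ is positive and harmonic. A Harnack chain of at most $C(n)N$ balls $B_\zeta$ gives $P(z_\omega,y)\ge c(n,N)h^{1-n}$. Finally, $x$ lies in $B_\omega$, at distance at least $d$ from its boundary. Harnack's inequality in this ball gives $P(x,y)\ge c\,(d/h)P(z_\omega,y)$.
\end{proof}

\subsection{Proof of the propagation result}

\begin{proof}[Proof of Proposition \ref{prop:spread}]
Since $M$ is convex in $s$, it is nondecreasing on $[b/2,b]$ or nonincreasing on $[0,b/2]$. We treat the first case. The second is the same with the coordinate $b-s$, because Lemma \ref{lem:poisson} holds for both orientations. Set
\[
\ell=b/8,\qquad L=\pi/\ell .
\]
The constants $\Lambda\ge2$, $\gamma$ and $\kappa$ will be fixed in Step 3. The positive constants $c_1,c_2,c_3$ depend only on $n$.

\textbf{Step 1. The layers.}
Let $s_0=5b/8$. Given $s_j$, let $T_j$ be a supporting line of $M$ at $s_j$. Thus $T_j$ is a radial harmonic function, its slope $T_j'$ is nonnegative, $T_j\le M$ and $T_j(s_j)=M(s_j)$. Let $s_{j+1}$ be the largest number in $(s_j,s_j+\ell]$ such that $M\le\Lambda T_j$ on $[s_j,s_{j+1}]$, and put $h_j=s_{j+1}-s_j$. We stop at the first index $J$ with $s_J\ge s_0+\ell$.

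As long as $s_{j+1}<s_0+\ell$ we have $h_j<\ell$, and so
\begin{equation}\label{eq:gain}
M(s_{j+1})=\Lambda T_j(s_{j+1})\ge\Lambda M(s_j).
\end{equation}
Since $M$ is bounded, $J$ is finite. Moreover $s_J\le7b/8$, and \eqref{eq:gain} holds whenever $j+1<J$.

For $0\le j<J$ put
\[
d_j=\min\Big\{\frac{h_j}4,\ \frac{M(s_j)}{2T_j'}\Big\},
\]
where the second entry is $+\infty$ if $T'_j=0$. The interval $[s_j-d_j,s_j]$ lies in $[b/2,b]$, and on it $T_j\ge M(s_j)/2\ge M/2$. Therefore
\begin{equation}\label{eq:section}
0<T_j\le M\le\Lambda T_j\qquad\text{on }[s_j-d_j,s_{j+1}].
\end{equation}
We also have
\begin{equation}\label{eq:hopf}
\frac{d_j}{s-s_j}\,T_j(s)\ge\frac14M(s_j)\qquad\text{for }s_j<s\le s_{j+1}.
\end{equation}
Indeed, if $d_j=h_j/4$ this follows from $T_j(s)\ge M(s_j)$. Otherwise it follows from $T_j(s)\ge (s-s_j)T_j'$.

\textbf{Step 2. The estimate in one layer.}
On the shell $s_j-d_j\le s\le s_{j+1}$ consider the truncation
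\[
Z_j=\min\{w,T_j\}+\kappa(\Lambda T_j-M)=\min\{w-\kappa M,\ T_j-\kappa M\}+\kappa\Lambda T_j .
\]
The function $T_j-\kappa M$ is superharmonic in the whole shell, and $w-\kappa M$ is superharmonic in $\{w<T_j\}\subset\{w<M\}$. By the pasting lemma, $Z_j$ is superharmonic. By \eqref{eq:section},
\[
0\le\min\{w,T_j\}\le Z_j\le w+\kappa\Lambda T_j .
\]
Let $s\in[s_j+h_j/4,s_{j+1}]$. We apply Lemma \ref{lem:poisson} to $Z_j$, with the three levels $s_j-d_j$, $s_j$, $s$ and with $N=4(L+2)$. Dividing by $M(s_j)$ and using \eqref{eq:hopf}, we obtain for every $\omega\in\Sph$
\begin{equation}\label{eq:step}
\frac{w(s_j,\omega)}{M(s_j)}\ge c_1h_j^{1-n}\int_{D(\omega,(L+2)h_j)}\min\Big\{\frac{w(s,\xi)}{T_j(s)},1\Big\}\,d\xi-\kappa\Lambda .
\end{equation}
We stress that $c_1$ does not depend on $\Lambda$.

\textbf{Step 3. Creation of a cap. Choice of the constants.}
Let $s^*=s_j+h_j/2$. By ii) there is a point $x^*=(s^*,\omega_j^*)$ with $\psi(x^*)\ge\alpha T_j(s^*)$. The Euclidean ball $B$ of centre $x^*$ and radius $h_j/4$ lies in
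\[
\{|s-s^*|\le h_j/4\}\times D(\omega^*_j,h_j).
\]
In $B$ we have $\psi\le w$, $\psi\le\Lambda T_j$ and $T_j\le2T_j(s^*)$. The mean value inequality for $\psi$ gives
\[
\int_B\min\Big\{\frac w{T_j},1\Big\}\,dx\ge\frac1{2\Lambda T_j(s^*)}\int_B\psi\,dx\ge\frac{\alpha}{2\Lambda}|B| .
\]
By Fubini's theorem there is a level $s$, with $|s-s^*|\le h_j/4$, such that
\begin{equation}\label{eq:patch}
\int_{D(\omega^*_j,h_j)}\min\Big\{\frac{w(s,\xi)}{T_j(s)},1\Big\}\,d\xi\ge\frac{c_2\alpha}{\Lambda}\,h_j^{n-1}.
\end{equation}
Let $c_3$ be such that caps of radius $h\le1$ have measure at least $c_3h^{n-1}$. We now fix
\begin{equation}\label{eq:constants}
\Lambda=\max\Big\{2,\frac2{c_1c_3}\Big\},\qquad
\gamma=\frac1\Lambda\min\Big\{1,\frac{c_1c_2\alpha}2\Big\},\qquad
\kappa=\frac\gamma\Lambda .
\end{equation}
If $\omega\in D(\omega^*_j,(L+1)h_j)$, the cap in \eqref{eq:step} contains the cap in \eqref{eq:patch}. The right-hand side of \eqref{eq:step} is then at least $2\gamma-\gamma$. Hence, for every $j<J$,
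\begin{equation}\label{eq:create}
w\ge\gamma M\qquad\text{on }\{s_j\}\times D(\omega_j^*,(L+1)h_j).
\end{equation}

\textbf{Step 4. Enlargement of a cap.}
Let $j+1<J$, and assume that $w\ge\gamma M$ on $\{s_{j+1}\}\times D(\bar\omega,\rho)$ for some $\bar\omega$ and some $\rho\ge h_j$. We claim that
\begin{equation}\label{eq:enlarge}
w\ge\gamma M\qquad\text{on }\{s_j\}\times D(\bar\omega,\rho+Lh_j).
\end{equation}
By \eqref{eq:gain}, and since $\gamma\Lambda\le1$, we have $\min\{w/T_j,1\}\ge\gamma\Lambda$ on $\{s_{j+1}\}\times D(\bar\omega,\rho)$. Let $\omega\in D(\bar\omega,\rho+Lh_j)$. On a minimizing geodesic from $\omega$ to $\bar\omega$ there is a point $\xi$ at distance at most $(L+1)h_j$ from $\omega$ and at most $\rho-h_j$ from $\bar\omega$. Thus
\[
D(\xi,h_j)\subset D(\omega,(L+2)h_j)\cap D(\bar\omega,\rho).
\]
Now \eqref{eq:step} with $s=s_{j+1}$ gives $w(s_j,\omega)/M(s_j)\ge c_1c_3\gamma\Lambda-\kappa\Lambda\ge\gamma$, as claimed.

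\textbf{Step 5. Conclusion.}
Put $\rho_j=L(s_J-s_j)$, so that $\rho_J=0$ and $\rho_j=\rho_{j+1}+Lh_j$. We show by backward induction on $j<J$ that $w\ge\gamma M$ on some cap of radius $\rho_j$ at the level $s_j$.

If $\rho_{j+1}<h_j$, which is the case for $j=J-1$, then $\rho_j<(L+1)h_j$ and we use \eqref{eq:create}. If $\rho_{j+1}\ge h_j$, then $j+1<J$ and we use the induction hypothesis and \eqref{eq:enlarge}. Since $\rho_0\ge L\ell=\pi$, the cap at the level $s_0$ is the whole sphere.
\end{proof}

\subsection{A version relative to a subharmonic function}

\begin{corollary}\label{cor:relative}
Let $C_0\ge1$ and $\beta,\eta\in(0,1]$. Let $v>0$ and $\psi$ be subharmonic, with $0\le\psi\le v$ and
\[
M_v(r)\le C_0\,m_v(r),\qquad\max_{S_r}\frac\psi v\ge\beta\qquad\text{for all }r\in[R,2R].
\]
Let $w\ge\psi$ be superharmonic in $\{w<\eta v\}$. Then $w\ge c\,v$ on $S_r$ for some $r\in[R,2R]$, where $c=c(n,C_0,\beta,\eta)>0$.
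\end{corollary}

\begin{proof}
Put $M=M_v$, $\alpha=\beta/C_0$ and $\widetilde w=C_0w/\eta\ge\psi$. The set $\{\widetilde w<M\}$ is contained in $\{w<\eta v\}$, so both $\widetilde w$ and $-\kappa M$ are superharmonic there. Proposition \ref{prop:spread} gives $\widetilde w\ge\gamma M\ge\gamma v$ on some sphere.
\end{proof}

\section{The Harnack inequality on spheres}\label{sec:harnack}

\begin{theorem}\label{thm:harnack}
Assume \eqref{eq:F1}--\eqref{eq:F3}. There is a constant $C_0=C_0(n,A,\mu_2)$ with the following property. Let $u$ be a solution of \eqref{eq:P}, let $\An(R/2,2R)\subset\Omega$, and suppose that $M_u>C_0t_2$ on $[R/2,2R]$. Then
\[
M_u(R)\le C_0\,m_u(R).
\]
\end{theorem}

The condition on $M_u$ is void if \eqref{eq:F2} holds globally.

\begin{proof}
Write $M=M_u$ and $\mu=\mu_2>2$.

\textbf{Step 1. Comparison of the Laplacians.}
For every orthogonal map $O$, \eqref{eq:F3} gives
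\[
\Delta(u\circ O)=f(Ox,u\circ O)\ge A^{-1}f(x,u\circ O).
\]
By Kato's inequality \cite{K}, the inequality $\Delta z\ge A^{-1}f(x,z)$ is preserved by finite maxima. Since $M$ is a locally uniform limit of finite maxima of functions $u\circ O$, we get $\Delta M\ge A^{-1}f(x,M)$ in the sense of distributions.

Let $i\ge1$ be an integer such that $2^{-i}M>t_2$ in the annulus. Applying \eqref{eq:F2} $i$ times, we find $f(x,2^{-i}M)\le\mu^{-i}f(x,M)$. Since $f$ is nondecreasing in $t$,
\begin{equation}\label{eq:small}
\Delta(2^iu)\le A(2/\mu)^i\,\Delta M\qquad\text{in }\{2^iu<M\}.
\end{equation}

\textbf{Step 2. Two good spheres.}
Let $\kappa,\gamma$ be the constants of Proposition \ref{prop:spread} for $\alpha=1$. Choose integers $l\ge k\ge1$ with $A(2/\mu)^k\le\kappa$ and $2^{l-k}\gamma\ge1$, and set $C_0=2^l$. Then \eqref{eq:small} holds for $i=k$ and for $i=l$. We apply the proposition with $\psi=u$ and $w=2^ku$, in $\An(R/2,R)$ and in $\An(R,2R)$. This gives radii $r_1\le R\le r_2$ such that $2^lu\ge M$ on $S_{r_1}\cup S_{r_2}$.

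\textbf{Step 3. The region between them.}
By \eqref{eq:small} with $i=l$, the function $2^lu-M$ is superharmonic in the set where it is negative. By the minimum principle it is nonnegative in $\An(r_1,r_2)$, which contains $S_R$.
\end{proof}

We say that $\infty$ is an \emph{end} of $\Omega$ if $\Omega$ contains the exterior of a ball, and that $0$ is an \emph{end} if $\Omega$ contains a punctured ball centred at the origin.

\begin{corollary}\label{cor:large}
Assume \eqref{eq:F1}--\eqref{eq:F3}, and let $u$ be a solution with $\limsup u=\infty$ at an end of $\Omega$. Then $M_u\le C_0m_u$ near that end, and $u(x)\to\infty$ there.
\end{corollary}

\begin{proof}
Being convex in $s$, $M_u$ is monotone near the end, so it tends to infinity. Theorem \ref{thm:harnack} then applies.
\end{proof}

\section{Entire solutions. Ordering and radial symmetry}\label{sec:entire}

\begin{theorem}\label{thm:order}
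Let $\Omega=\R^n$ and assume \eqref{eq:F1}--\eqref{eq:F3}.
\begin{enumerate}[\rm i)]
\item If $u$ and $v$ are entire solutions, then $u\le v$ in $\R^n$ or $v\le u$ in $\R^n$.
\item If $f$ is radial, every entire solution is radial.
\end{enumerate}
\end{theorem}

\subsection{Two consequences of superlinearity}

Let $u,v$ be solutions and $\tau\ge1$. In the set $\{u>\tau v\}$, \eqref{eq:F1} gives $\Delta u\ge f(x,\tau v)\ge\tau\Delta v$. Hence
\begin{equation}\label{eq:comparison}
(u-\tau v)_+\quad\text{is subharmonic for every }\tau\ge1 .
\end{equation}

\begin{lemma}\label{lem:strict}
For each $\lambda>1$ there are $\sigma>1$, $t_*\ge0$ and $\lambda_-\in(\sqrt\lambda,\lambda)$ such that $\sigma\lambda_->\lambda$, $\lambda-\lambda_-\le1$ and
\begin{equation}\label{eq:strict}
f(x,\tau t)\ge\sigma\tau f(x,t)\qquad\text{for all }\tau\ge\sqrt\lambda,\ t>t_* .
\end{equation}
If \eqref{eq:F2} holds globally, one can take $t_*=0$.
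\end{lemma}

\begin{proof}
Take $\sigma=\mu_{\sqrt\lambda}/\sqrt\lambda$ and $t_*=t_{\sqrt\lambda}$. Then \eqref{eq:strict} holds for $\tau=\sqrt\lambda$ by \eqref{eq:F2}, and for larger $\tau$ by \eqref{eq:F1}. It remains to take $\lambda_-$ close to $\lambda$.
\end{proof}

\subsection{Entire solutions do not cross}

\begin{proof}[Proof of Theorem \ref{thm:order}]
To prove i), suppose that $u-v$ changes sign. By \eqref{eq:comparison} and the maximum principle in balls, there are $\tau_0>1$ and $r_0$ such that
\begin{equation}\label{eq:cross}
\max_{S_r}\frac uv\ge\tau_0\qquad\text{and}\qquad\max_{S_r}\frac vu\ge\tau_0\qquad\text{for all }r\ge r_0 .
\end{equation}

\textbf{Step 1. Both solutions are unbounded.}
If exactly one of them is unbounded, it tends to infinity by Corollary \ref{cor:large}. This contradicts \eqref{eq:cross}.

Suppose that both are bounded. If $\psi$ is bounded and subharmonic in $\R^n$, its averages over $B_R(0)$ tend to $\sup\psi$ as $R\to\infty$. Indeed, they differ by $o(1)$ from the averages over $B_R(x)$, which are at least $\psi(x)$. We apply this to $\psi_1=(u-v)_+$ and $\psi_2=(v-u)_+$. The averages of $\psi_1/\sup\psi_1+\psi_2/\sup\psi_2$ then tend to $2$. This is impossible, because this function is at most $1$.

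\textbf{Step 2. The quotient is bounded.}
By Corollary \ref{cor:large}, $u$ and $v$ tend to infinity and satisfy the Harnack inequality on all large spheres. On these spheres $\min u/v<1$ by \eqref{eq:cross}, so $u/v\le C_0^2$. Therefore
\[
1<\lambda:=\sup_{\R^n}\frac uv<\infty .
\]

\textbf{Step 3. Improvement of the supremum.}
Take $\sigma$, $t_*$ and $\lambda_-$ from Lemma \ref{lem:strict}, and put
\[
w=\lambda v-u,\qquad\psi=(v-u)_+,\qquad\beta=1-1/\tau_0,\qquad\eta=\lambda-\lambda_- .
\]
Then $\psi$ is subharmonic, $\psi\le v$ and $\psi\le w$. By \eqref{eq:cross}, $\max_{S_r}\psi/v\ge\beta$ for $r\ge r_0$. In the set $\{w<\eta v\}$ we have $u>\lambda_-v$. If $|x|$ is so large that $v>t_*$, then \eqref{eq:strict} gives in this set
\[
\Delta w=\lambda f(x,v)-f(x,u)\le(\lambda-\sigma\lambda_-)f(x,v)\le0 .
\]
So Corollary \ref{cor:relative} applies in $\An(R,2R)$ for all large $R$, with a constant $c$ that does not depend on $R$. We may assume $c\le\lambda-1$. We obtain radii $r_j\to\infty$ such that $u\le(\lambda-c)v$ on $S_{r_j}$. By \eqref{eq:comparison} the same inequality holds in $\R^n$. This contradicts the definition of $\lambda$ and proves i).

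\textbf{Step 4. Symmetry.}
If $f$ is radial and $O$ is orthogonal, $u\circ O$ is also an entire solution. By i), $u-u\circ O$ does not change sign. Its integral over each $S_r$ is zero, so it vanishes identically.
\end{proof}

\subsection{The set of entire solutions}

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:order}, assume that $f$ is locally Lipschitz in $t$, locally uniformly in $x$. Then an entire solution is determined by its value at the origin. The set of these values is either empty or an interval with left endpoint $0$.
\end{corollary}

\begin{proof}
Two entire solutions are ordered, so if they agree at a point they coincide, by the strong maximum principle.

Let $u$ be an entire solution and $0<a<u(0)$. By \eqref{eq:F1}, $f$ extends continuously by $f(x,0)=0$. For $\tau\in[0,1]$, let $v_{R,\tau}$ solve the Dirichlet problem in $B_R(0)$ with data $\tau u$. Then $0\le v_{R,\tau}\le u$, and $v_{R,\tau}(0)$ depends continuously on $\tau$ by the maximum principle. We choose $\tau=\tau(R)$ so that $v_{R,\tau}(0)=a$. Along a sequence $R\to\infty$ these functions converge to a function $v$ that satisfies the equation in $\R^n$, with $0\le v\le u$ and $v(0)=a$. Since $\Delta v\le (f(x,u)/u)\,v$, the strong maximum principle gives $v>0$.
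\end{proof}

\section{Almost radial equations. Isolated singularities}\label{sec:ends}

We say that $f$ is \emph{almost radial} at an end of $\Omega$ if, for each $\ee>0$, \eqref{eq:F3} holds with $A=1+\ee$ near that end.

\begin{theorem}\label{thm:ends}
Assume \eqref{eq:F1}--\eqref{eq:F3}, and let $f$ be almost radial at an end of $\Omega$. Let $u$ be a solution. Suppose that $\limsup u=\infty$ at that end, or that \eqref{eq:F2} holds globally. Then $M_u(r)/m_u(r)\to1$ as $r$ tends to the end.
\end{theorem}

\begin{proof}
Put $Q=M_u/m_u$. By Corollary \ref{cor:large} or Theorem \ref{thm:harnack}, $Q\le C_0$ near the end. Suppose that $\lambda:=\limsup Q>1$.

\textbf{Step 1. Choice of the parameters.}
Take $\sigma$, $t_*$ and $\lambda_-$ from Lemma \ref{lem:strict}. Let $c$ be the constant of Corollary \ref{cor:relative} for
\[
\beta=1-\sqrt\lambda/\lambda_-,\qquad\eta=\lambda-\lambda_- .
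\]
Fix $\ee>0$ such that
\[
2\ee<c,\qquad\lambda-\ee\ge\lambda_-,\qquad1+\ee\le\sigma,\qquad(1+\ee)(\lambda+\ee)\le\sigma\lambda_- .
\]
Choose $R$ with $Q(R)>\lambda-\ee$, and so close to the end that in $\An(R/2,2R)$ we have $Q\le\min\{C_0,\lambda+\ee\}$, $u>t_*$, and \eqref{eq:F3} with $A=1+\ee$.

\textbf{Step 2. Comparison with a reflected solution.}
Let $O$ be the reflection in a hyperplane through the origin that exchanges a maximum point and a minimum point of $u$ on $S_R$. Put $v=u\circ O$. Since $O$ is an involution,
\[
\Theta(r):=\max_{S_r}\frac uv=\max_{S_r}\frac vu\le Q(r),\qquad\Theta(R)=Q(R)>\lambda-\ee .
\]
In $\An(R/2,2R)$ we have $\Delta v=f(Ox,v)\le(1+\ee)f(x,v)$. Hence \eqref{eq:strict} gives, for every $\tau\ge\sqrt\lambda$,
\begin{equation}\label{eq:reflected}
\Delta u\ge\frac{\sigma\tau}{1+\ee}\,\Delta v\ge\tau\Delta v\qquad\text{in }\{u>\tau v\}.
\end{equation}
So $(u-\tau v)_+$ is subharmonic, and so is its reflection $(v-\tau u)_+$. Take $\tau=\lambda-\ee$. If $\Theta\le\lambda-\ee$ at a point of $[R/2,R]$ and at a point of $[R,2R]$, the maximum principle would give $\Theta(R)\le\lambda-\ee$. Therefore
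\begin{equation}\label{eq:side}
\Theta>\lambda-\ee\qquad\text{on one of the intervals }[R/2,R],\ [R,2R].
\end{equation}

\textbf{Step 3. Contradiction.}
In the corresponding annulus put
\[
w=(\lambda+\ee)v-u,\qquad\psi=(v-\sqrt\lambda\,u)_+ .
\]
Then $\psi$ is subharmonic, $\psi\le v$ and $\psi\le w$. By \eqref{eq:side}, $\max_{S_r}\psi/v=1-\sqrt\lambda/\Theta(r)\ge\beta$. In $\{w<\eta v\}$ we have $u>\lambda_-v$, so the first inequality in \eqref{eq:reflected} gives $\Delta u\ge(\lambda+\ee)\Delta v$. Thus $w$ is superharmonic there. By Corollary \ref{cor:relative}, $\Theta\le\lambda+\ee-c<\lambda-\ee$ at some point of the interval. This contradicts \eqref{eq:side}.
\end{proof}

\begin{corollary}\label{cor:punctured}
Let $f$ be radial and satisfy \eqref{eq:F1}, and let \eqref{eq:F2} hold globally. Then every solution in $\R^n\setminus\{0\}$ is radial.
\end{corollary}

\begin{proof}
Let $O$ be orthogonal and $\tau>1$. By Theorem \ref{thm:ends}, $u\le\tau\,u\circ O$ near $0$ and near $\infty$. By \eqref{eq:comparison} this holds everywhere. Letting $\tau\to1$ gives $u\le u\circ O$ for all $O$, so $u$ is radial.
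\end{proof}

\begin{corollary}
Let $n\ge3$, and let $u^{4/(n-2)}|dx|^2$ be a $C^2$ conformal metric on $\R^n$ or on $\R^n\setminus\{0\}$, not necessarily complete. If its scalar curvature is nonpositive and radial, then $u$ is radial.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:order} or Corollary \ref{cor:punctured} to $f=K(|x|)t^{(n+2)/(n-2)}$.
\end{proof}

\section{Necessary and sufficient condition on the nonlinearity}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, and let $g:(0,\infty)\to(0,\infty)$ be continuous, with $g(t)/t$ nondecreasing. The following are equivalent:
\begin{enumerate}[\rm i)]
\item $g$ satisfies \eqref{eq:G}.
\item For every continuous radial $K\ge0$, all entire solutions of $\Delta u=Kg(u)$ are radial.
\item For every continuous radial $K\ge0$, all unbounded entire solutions of $\Delta u=Kg(u)$ satisfy $M_u(r)/m_u(r)\to1$ as $r\to\infty$.
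\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:order} shows that i) implies ii), and ii) clearly implies iii). We assume that \eqref{eq:G} fails and construct a solution that violates iii). The idea is to place the absorption only at values of $u$ near which $g$ is almost linear.

Put $V(t)=g(t)/t$. There is $\lambda>1$ with $\liminf_{t\to\infty}V(\lambda t)/V(t)=1$. Fix $\theta\in(0,1/2)$ with $(1+\theta)^2\le\lambda(1-\theta)^2$. Let $\ee=\theta/(1+C_2)$, where $C_2=C_2(n)$ is the constant found in Step 2.

\textbf{Step 1. The coefficient.}
We choose inductively positive numbers $a_j$, $j\ge1$, such that $a_{j+1}\ge2a_j$, the slopes $(a_{j+1}-a_j)/(s(j+1)-s(j))$ increase, and
\begin{equation}\label{eq:flat}
V\big((1+\theta)^2a_j\big)\le(1+\ee2^{-j})\,V\big((1-\theta)^2a_j\big).
\end{equation}
This is possible because, for each $j$, arbitrarily large numbers satisfy \eqref{eq:flat}. Consider the radial function that equals $a_1$ for $r\le1$, equals $a_j$ at $r=j$, and is affine in $s$ in between. It is convex in $s$.

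Rounding its corners, we obtain a smooth, positive, nondecreasing, radial subharmonic function $U$. It is harmonic for $r$ outside small disjoint intervals $E_j\ni j$, and $|U/a_j-1|\le\theta$ on $E_j$. For $r\in[j-1,j]$ we have $U(r)\le\frac32a_j$ and $U(r+4)\ge\frac12a_{j+3}\ge4a_j$. Hence
\begin{equation}\label{eq:growth}
U(r+4)\ge2U(r)\qquad\text{for all }r\ge0 .
\end{equation}
From now on primes denote derivatives in $r$. We define
\[
W=\frac{\Delta U}U,\qquad K=\frac W{V(U)},\qquad\cL\phi=\Delta\phi+2\frac{U'}U\,\partial_r\phi .
\]
Then $K\ge0$ is continuous and radial, and for positive $\phi$
\begin{equation}\label{eq:transform}
\frac{\Delta(U\phi)-Kg(U\phi)}U=\cL\phi-W\phi\Big(\frac{V(U\phi)}{V(U)}-1\Big).
\end{equation}
If $|\phi-1|\le\theta$, then by \eqref{eq:flat} the last term is bounded in absolute value by $\ee F_1$, where
\[
F_1=\sum_{j\ge1}2^{1-j}\,W\mathbf 1_{E_j}.
\]

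\textbf{Step 2. A bounded potential.}
Let $\chi(x)=x_1/\sqrt{1+|x|^2}$. A direct computation gives
\[
|\cL\chi|\le F_2:=C_1(n)\,(1+U'/U)\,(1+r)^{-2}.
\]
Put $F=F_1+F_2$ and
\[
\zeta(r)=\int_r^\infty\rho^{1-n}U(\rho)^{-2}\int_0^\rho\tau^{n-1}U(\tau)^2F(\tau)\,d\tau\,d\rho .
\]
By Fubini's theorem $\zeta(0)=\int_0^\infty\Gamma F\,dr$, where
\[
\Gamma=r^{n-1}U^2G,\qquad G(r)=\int_r^\infty\rho^{1-n}U^{-2}\,d\rho .
\]
We need three bounds. First, \eqref{eq:growth} gives
\[
\Gamma(r)\le U(r)^2\int_r^\infty U^{-2}\,d\rho\le\frac{16}3 .
\]
Second, $p=r^{n-1}U'$ is nonnegative and nondecreasing, so that
\[
0\le\Gamma\,\frac{U'}U=pUG\le U(r)\int_r^\infty\frac{U'}{U^2}\,d\rho=1 .
\]
Third, $\Gamma W=p'UG=(pUG)'-pU'G+U'/U$. Together with the second bound, this gives
\[
\int_{E_j}\Gamma W\,dr\le1+\log\frac{1+\theta}{1-\theta}\le1+\log3 .
\]
It follows that $\zeta(0)\le C_2(n)$, whatever the choice of $\ee$ and of the $a_j$. Consequently $0\le\zeta\le C_2$, $\zeta(r)\to0$ as $r\to\infty$, and $\cL\zeta=-F$.

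\textbf{Step 3. The solution.}
Let $\phi_\pm=1+\ee(\chi\pm\zeta)$. By the choice of $\ee$ we have $|\phi_\pm-1|\le\theta$. Moreover,
\[
\cL\phi_+\le-\ee F_1,\qquad\cL\phi_-\ge\ee F_1 .
\]
By \eqref{eq:transform}, $U\phi_-$ is a positive subsolution and $U\phi_+\ge U\phi_-$ is a supersolution. Solving Dirichlet problems in expanding balls and passing to the limit, we obtain an entire solution $u$ between them. It is unbounded, and
\[
\lim_{r\to\infty}\frac{u(re_1)}{u(-re_1)}=\frac{1+\ee}{1-\ee}>1 .
\]
Thus iii) fails.
\end{proof}

\begin{remark}
If $g$ is smooth, so is the coefficient $K$ constructed above. The example $g(t)=t\log^3(1+t)$ shows that convexity and the Keller--Osserman condition together do not imply symmetry for general radial coefficients.
\end{remark}

\section{Extensions and open problems}

We close with three questions that are not settled here.

\begin{itemize}
\item Theorem \ref{thm:order} orders the entire solutions, but it does not count the unbounded ones. In the setting of \cite{CN} there is exactly one. It would be interesting to characterize the radial profiles for which this remains true.

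\item Proposition \ref{prop:spread} uses the linearity of the Laplacian in the definition of $Z_j$. We do not know whether Theorem \ref{thm:harnack} holds for the $p$-Laplacian.

\item The compactness of the spheres is used in the last step of the same proposition. Coefficients that depend only on the distance to a subspace of positive dimension would need a localized version of it.
\end{itemize}

\end{document}
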